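\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Hel}{\mathcal H}
\newcommand{\He}{\mathcal He_1}
\newcommand{\e}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\dist}{\operatorname{dist}}

\title{An embedded genus-one helicoid from a slit plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Weber, Hoffman and Wolf that an
embedded genus-one helicoid exists and is a limit of embedded minimal surfaces
invariant under screw motions. The Gauss map is obtained from a linear
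contraction, and embeddedness follows from the maximum principle applied to
chords of the level curves.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A direct construction of the genus-one helicoid}

We construct a properly embedded minimal surface in $\R^3$ that has genus one
and is asymptotic to the helicoid, together with a family of periodic surfaces
converging to it. The existence of these surfaces is due to Weber, Hoffman and
Wolf \cite{WHW}. Our purpose is to give an elementary proof.

The proof has three features. First, the periodic surfaces and their limit are
given by one formula, in which the reciprocal of the twist is an ordinary
parameter that may be set equal to zero. There is no degeneration to analyze.
Second, no elliptic functions appear: the Gauss map is the exponential of a
Schwarz integral on a strip. Third, each surface is shown to be embedded on its
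own, without deforming it to a known example.

\subsection{The main theorem}

Write $\R^3=\C\times\R$, let $\Hel=\{(\rho e^{it},t):\rho,t\in\R\}$ be the
helicoid, and let
$$\sigma_k(w,t)=(e^{2\pi ik}w,\ t+2\pi k).$$
Following \cite{WHW}, an $\He$ is a properly immersed minimal surface of genus
one, with one end, that is asymptotic to $\Hel$ and contains exactly one
vertical line and exactly one horizontal line. An $\Hel_k$ is a complete
$\sigma_k$-invariant minimal surface whose quotient by $\sigma_k$
\begin{enumerate}
\item[(i)] is a torus with two ends;
\item[(ii)] is asymptotic to $\Hel/\sigma_k$;
\item[(iii)] contains the vertical axis and two horizontal
lines.\footnote{The introduction of \cite{WHW} calls these lines parallel. They
lie in parallel planes and, as in Section~4 of that paper, make the angle
$\pi k$ with each other.}
\end{enumerate}
We verify ``asymptotic'' in the following form. Outside a compact set (of the
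quotient, in the periodic case) the surface is a one-sheeted graph
\begin{equation}\label{graph}
(\rho,t)\mapsto\bigl(\rho e^{i(t+\omega(\rho,t))},\,t\bigr),
\qquad \omega\to0\ \text{ at infinity},
\end{equation}
and the difference between its unit normal and that of $\Hel$ at
$(\rho e^{it},t)$ tends to zero. The point (\ref{graph}) is within distance
$|\omega|$ of $\Hel$.

\begin{theorem}\label{thm1}
Some $\He$ is embedded.
\end{theorem}

This is contained in the following statement.

\begin{theorem}\label{main}
Let $k_0>1/2$. For every $k\ge k_0$ there is a properly embedded $\Hel_k$.
These surfaces can be chosen from one continuous one-parameter family of such
surfaces, in such a way that as $k\to\infty$ they converge to an embedded
$\He$. The convergence is smooth on compact sets and has multiplicity one.
\end{theorem}

The case $k_0=1$ gives Theorems~1 and~3 of \cite{WHW}. The bound $1/2$ cannot
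be lowered \cite[Theorem 3.4]{HW09}.

\subsection{The place of this proof among earlier ones}

Hoffman, Karcher and Wei found an immersed $\He$ \cite{HKW93} and an embedded
$\Hel_1$ \cite{HKW99}. Hoffman and Wei computed the family $\Hel_k$ numerically
\cite{HWei}. The proof in \cite{WHW} builds this family from flat cone metrics,
controls its limit by extremal length, and carries embeddedness along it from
$\Hel_1$. Hoffman and White \cite{HW08} gave a variational proof for all
$k>1/2$, based on the Meeks--Yau theorem, a minimax argument and curvature
estimates. Hoffman, Traizet and White \cite{HTW} obtained helicoids of every
genus as limits of surfaces in $\mathbf S^2\times\R$.

Recently Ji, Liu, Xie and Yang \cite{JLXY} proved that the embedded $\He$ is
unique up to similarity, so our limit surface is the known one. Their text
takes existence from \cite{WHW}. They also report an independent proof of
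embeddedness within a large Lean development, in which the period problem is
treated by interval arithmetic.

We use none of these results, but we borrow several ideas. The symmetries and
the zeros and poles of our Weierstrass data are those of
\cite{HKW93,HWei,WHW}. From \cite{WHW} we take the flat structure of the height
differential, and the device of following the zero set of a period across a
rectangle of parameters. Colding and Minicozzi \cite{CM}, among others, prove
embeddedness by bounding the argument of the Gauss map along level curves.
Sliding a surface against itself belongs to the tradition of Alexandrov and
Schoen \cite{Sch}. The integral equation (\ref{ie2}) and the use of chords in
Lemma~\ref{embedded} appear to be new in this problem.

\subsection{The ideas behind the proof of Theorem \ref{main}}

The helicoid is conformally a plane with coordinate $\z=s+it$, where $t$ is the
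height. To add a handle, we cut two slits in the real axis and glue them
crosswise. The piece of the surface between two consecutive horizontal lines is
still a strip, and it is determined by the tangent angle of its bottom curve.
This angle is known except along the slits. There the gluing imposes a linear
equation, which turns out to be a contraction. After a choice of scale, one
real period remains, and it changes sign.

The level curves above height $\pi$ are graphs, as are those above the middle
of the strip. A double point at a lower level would be a chord of length zero.
We take the longest chord that points in a certain fixed horizontal direction.
It cannot lie on the bottom curve, whose shape is known, and the maximum
principle keeps it out of the interior.

\subsection{An outline of the paper}

Section~\ref{data} constructs the Weierstrass data and reduces the period
problem to one equation. Section~\ref{period} solves that equation.
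Section~\ref{proof} proves embeddedness, describes the ends, and passes to the
limit.

\section{Weierstrass data on a strip}\label{data}

\subsection{General background}\label{background}

Let $g$ be a meromorphic function and $d\z$ a holomorphic one-form on a Riemann
surface, such that $g\,d\z$ and $g^{-1}d\z$ are holomorphic and have no common
zero. By the Weierstrass representation, a map $X=(\gamma,t)$ with
\begin{equation}\label{weier}
d\gamma=\tfrac12\bigl(g\,d\z+\overline{g^{-1}d\z}\bigr),\qquad dt=\Im d\z
\end{equation}
is a conformal minimal immersion with Gauss map $-ig$. The choice $g=e^\z$ on
$\C$ gives $\Hel$.

We need two forms of the maximum principle. The first is the usual one for
bounded harmonic functions on a simply connected domain, with finitely many
exceptional boundary points allowed. The second is the following.

\begin{quote}
$(*)$ \emph{If two embedded minimal disks share an interior point, then either
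they coincide near that point, or every sufficiently small translate of one
meets the other.}
\end{quote}

This is clear if the disks are transverse. If they are tangent and do not
coincide, write them locally as graphs over the tangent plane. By the strong
maximum principle the difference of the two functions changes sign, and it
still does after a small translation.

\subsection{The integral equation for the tangent angle}

Fix $0<a<m$ and $0<k\le\infty$, and put
$$\ell=m-a,\qquad b=m+\ell,\qquad h=\pi k,\qquad \e=\frac1{2k}.$$
The slits will be $[a,b]$ and $[-b,-a]$. They have centers $\pm m$ and length
$2\ell$. Let
$$\Sigma=\{\z=s+it:0\le t\le h\},\qquad \Sigma'=\Sigma\setminus\{\pm a,\pm b\},$$
$$S(z)=\frac{\sinh \e z}{\e},\qquad c(z)=\frac{S'(z)}{S(z)}=\e\coth\e z .$$
When $k=\infty$, the set $\Sigma$ is a half-plane, $S(z)=z$, $c(z)=1/z$, and
statements about the top edge of $\Sigma$ are to be ignored. Note that $S$ is
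entire in $(z,\e)$ and that $c'=-1/S^2$.

To a continuous odd function $\beta$ on $[-\ell,\ell]$ we associate
\begin{equation}\label{F}
\psi_0(s)=\begin{cases}\pi,&|s|<a,\\ \beta(m-|s|),&a<|s|<b,\\
0,&|s|>b,\end{cases}
\qquad
F(\z)=\frac1\pi\int_{-b}^{b}\psi_0(y)\,c(y-\z)\,dy .
\end{equation}
This is the Schwarz integral for the strip: $\psi=\Im F$ is the bounded
harmonic function equal to $\psi_0$ on the bottom edge and to $0$ on the top
edge. On the bottom edge, $F$ always denotes the limit from above. Since
$\psi_0$ is even,
\begin{equation}\label{sym}
F(-\bar\z)=-\overline{F(\z)}.
\end{equation}
For $|\xi|\le\ell$ put $\vt(\xi)=\arcsin\bigl(S(\xi)/S(\ell)\bigr)$.

\begin{proposition}\label{beta}
There is a H\"older continuous odd function $\beta$, with $\beta(\ell)=\pi/2$
and $0<\beta\le\vt$ on $(0,\ell)$, for which
\begin{equation}\label{glue0}
F(m+\xi)+F(m-\xi)=2F(m),\qquad |\xi|<\ell .
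\end{equation}
The function $F$ is real analytic in $(\z,a,m,\e)$ for $\z\in\Sigma'$, also at
$\e=0$. It is unchanged when $\z,a,m,h$ are multiplied by a common positive
factor.
\end{proposition}

\begin{proof}
Let $\Omega=\{\xi+it:\xi>0,\ 0<t<h\}$. The function $S$ maps $\Omega$
conformally onto the first quadrant, and therefore so does
$$W=\bigl(1-S(\ell)^2/S^2\bigr)^{1/2}.$$
Under $W$, the ray $(\ell,\infty)$ goes to $(0,1)$, the left and top edges go
to $(1,\infty)$, and a point $\xi\in(0,\ell)$ goes to $i\cot\vt(\xi)$.

Given a bounded, piecewise continuous function $q$ on $(\ell,\infty)$, let
$\chi$ be the bounded harmonic function on $\Omega$ that equals $q$ on
$(\ell,\infty)$, vanishes on the left and top edges, and satisfies $\chi_t=0$
on $(0,\ell)$. It is obtained by extending the data evenly across the imaginary
$W$-axis and taking the Poisson integral. Thus for $0<\xi<\ell$,
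$$\chi(\xi)=\frac2\pi\int_\ell^\infty K(\xi,\eta)\,q(\eta)\,d\eta,\qquad
K(\xi,\eta)=\frac{\partial}{\partial\eta}\arctan\bigl(W(\eta)\tan\vt(\xi)\bigr).$$
On $(\ell,\infty)$ the function $1/S^2$ is decreasing and convex, so $W$ is
increasing and concave. Hence $K$ is positive and decreasing in $\eta$, and
$\int_\ell^\infty K\,d\eta=\vt(\xi)\le\pi/2$.

We take $q(\eta)=\psi_0(m-\eta)$ and ask that $\chi=2\beta$ on $(0,\ell)$.
Written out, this is
\begin{align}
\beta(\xi)&=\frac1\pi\int_\ell^\infty K(\xi,\eta)\,\psi_0(m-\eta)\,d\eta
\label{ie1}\\
&=\arctan\bigl(W(m+a)\tan\vt(\xi)\bigr)\nonumber\\
&\qquad+\frac1\pi\int_0^\ell\bigl[K(\xi,2m-y)-K(\xi,2m+y)\bigr]\beta(y)\,dy.
\label{ie2}
\end{align}
The integral operator in (\ref{ie2}) has a nonnegative kernel, and its norm on
$C[0,\ell]$ is at most $1/2$. So there is exactly one solution, and it is the
limit of the iteration that starts from $0$. The form (\ref{ie2}) shows that
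$\beta>0$ on $(0,\ell)$. The form (\ref{ie1}) shows that the iteration
preserves the bound $\beta\le\vt$, since that bound gives $\psi_0\le\pi$.

For regularity, use $\vt(\xi),\vt(y)\in[0,\pi/2]$ as variables in (\ref{ie2}).
The first term and the kernel become
$$\arg\bigl(\cos\vt+iW(m+a)\sin\vt\bigr),\qquad
K=\frac{W'\sin\vt\cos\vt}{\cos^2\vt+W^2\sin^2\vt},$$
and only values $W\ge W(m+a)>0$ occur. These expressions are odd in $\vt$, and
real analytic in $\vt\in[-\pi/2,\pi/2]$ and the parameters. By the Neumann
series, the same is true of $\beta$. In particular $\beta$ is H\"older
continuous in $\xi$, and setting $\vt=\pi/2$ gives $\beta(\ell)=\pi/2$. The
analyticity of $F$ follows from (\ref{F}): near a point of $\Sigma'$ on the
real axis the density is analytic, so the path of integration can be pushed
down. Scale invariance is clear from the formulas.

Finally, $\psi(m-\xi+it)-\psi(m+\xi+it)$ is a bounded harmonic function on
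$\Omega$ with the same boundary values as $\chi$, so it equals $\chi$. Hence
$\psi_t(m+\xi)=\psi_t(m-\xi)$ for $|\xi|<\ell$. By the Cauchy--Riemann
equations, the real part of $F(m+\xi)+F(m-\xi)$ is constant. Its imaginary part
vanishes because $\beta$ is odd.
\end{proof}

\subsection{The choice of scale}

\begin{lemma}\label{mu}
The number $\mu=-F(m)$ is real, and
$0<\mu\le\log\bigl(2S(2m)/S(\ell)\bigr)$.
\end{lemma}

\begin{proof}
Since $\beta(0)=0$, formula (\ref{F}) gives
$$\mu=\frac2\pi\int_0^\ell\beta(\eta)\,c(\eta)\,d\eta
+\frac1\pi\int_\ell^\infty\psi_0(m-\eta)\,c(\eta)\,d\eta .$$
The first term is positive and at most
$\frac2\pi\int_0^{\pi/2}\vt\cot\vt\,d\vt=\log2$. The second is positive because
$c$ is positive and decreasing; pair $\eta=2m-y$ with $\eta=2m+y$ as in
(\ref{ie2}). It is at most $\log(S(2m)/S(\ell))$, because $\psi_0(m-\eta)$ is
at most $\pi$ for $\eta<2m$ and at most $0$ for $\eta>2m$.
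\end{proof}

By scale invariance, $\mu$ depends only on
$$r=a/m\in(0,1)\qquad\text{and}\qquad \delta=\e m\in[0,\infty).$$
\emph{From now on $(r,\delta)$ are the parameters, and we choose the scale so
that $m=\mu(r,\delta)$.} Then $a=rm$ and $k=m/(2\delta)$. We define
$$f=\z+F,\qquad u=\Re f,\qquad g=e^f .$$
With this scale, (\ref{glue0}) says that
\begin{equation}\label{glue}
f(m+\xi)=-f(m-\xi),\qquad|\xi|<\ell .
\end{equation}

For $p>p'>0$ the ratio $\sinh px/\sinh p'x$ increases with $x>0$. So if
$k\ge k_1$, Lemma~\ref{mu} gives
$e^m\le2\sinh(m/k_1)/\sinh(\ell/2k_1)<2k_1e^{m/k_1}/\ell$. In particular,
\begin{equation}\label{ell}
\ell<2\ \text{ if }k\ge1,\qquad\qquad \ell<4e^{-m/2}\ \text{ if }k\ge2 .
\end{equation}
In the same way, for any $D>0$,
\begin{equation}\label{mD}
m\le\log\frac{2\sinh 2D}{(1-r)D}\qquad\text{if }\delta\le D .
\end{equation}

\subsection{The surface and its period condition}

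At $a$ and at $-b$ the function $\psi_0$ jumps down by $\pi/2$, and at $b$ and
at $-a$ it jumps up by $\pi/2$. It is H\"older continuous on each side of these
points. Hence near such a point $p$,
\begin{equation}\label{corner}
u=\tfrac12\log|\z-p|+O(1)\ \ (p=a,-b),\qquad
u=-\tfrac12\log|\z-p|+O(1)\ \ (p=b,-a).
\end{equation}
So (\ref{weier}), with $\gamma(0)=0$, defines a continuous map $X=(\gamma,t)$
on $\Sigma$. It satisfies
\begin{equation}\label{tangent}
\gamma_s=\cosh u\;e^{i(t+\psi)},\qquad \gamma_t=i\sinh u\;e^{i(t+\psi)} .
\end{equation}
Thus $\psi$ is the angle between a level curve and the ruling of $\Hel$ at the
same height. By (\ref{sym}), $u$ is odd in $s$ and $\psi$ is even. Therefore
$\gamma(it)=0$ and $\gamma(-\bar\z)=-\gamma(\z)$. The top edge is mapped
bijectively onto the ruling of $\Hel$ at height $h$.

We define the \emph{period}
$$P(r,\delta)=\Re\gamma(m).$$
It is real analytic, also at $\delta=0$, since $\gamma(m)$ can be computed along
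an arc in $\Sigma'$.

Now cut the plane along the slits $[a,b]+2ihn$ and $[-b,-a]+2ihn$, where
$n\in\mathbf Z$ (only $n=0$ if $k=\infty$). Glue each edge of each slit, by a
horizontal translation, to the opposite edge of the other slit at the same
height. Call the resulting Riemann surface $M$. The form $d\z$ is holomorphic
on $M$. Its zeros are the points $a\sim-b$ and $b\sim-a$ and their translates.
They are simple, and $(\z-p)^{1/2}$ is a local coordinate at such a point $p$.

If $k<\infty$, the quotient of $M$ by $\z\mapsto\z+2ih$ is compactified by two
points, at which $d\z$ has simple poles. If $k=\infty$, then $M$ is
compactified by one point, at which $d\z$ has a double pole. In both cases
$d\z$ has as many zeros as poles, so the genus is one.

\begin{proposition}\label{immersion}
Suppose that $P=0$. Then $X$ extends to a conformal minimal immersion of $M$,
with
\begin{equation}\label{extend}
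\gamma(\bar\z)=\overline{\gamma(\z)},\qquad
\gamma(\z+2ih)=e^{2ih}\gamma(\z).
\end{equation}
Moreover, there are a number $v>0$ and an arc $A$, the graph of a function that
is positive on $(-v,v)$ and zero at $\pm v$, such that the bottom curve
$s\mapsto\gamma(s)$ traverses in order
\begin{equation}\label{bottom}
(-\infty,-v],\qquad -A,\qquad [-v,v]\text{ backwards},\qquad A,\qquad[v,\infty).
\end{equation}
The normal is vertical only at the two points $(\pm v,0)$ and their images
under powers of $\sigma_k$.
\end{proposition}

\begin{proof}
On $(-a,a)$ we have $\gamma_s=-\cosh u$, so $\gamma(a)=-v$ for some $v>0$. By
(\ref{glue}) and (\ref{tangent}),
$\gamma_s(m+\xi)=\overline{\gamma_s(m-\xi)}$. Since $\gamma(m)$ is imaginary,
integration gives
\begin{equation}\label{match}
\gamma(m+\xi)=-\overline{\gamma(m-\xi)},\qquad|\xi|\le\ell .
\end{equation}
In particular $\gamma(b)=v$. The tangent angle $\beta(m-s)$ lies in $(0,\pi/2)$
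for $a<s<m$ and in $(-\pi/2,0)$ for $m<s<b$. So $A=\gamma([a,b])$ is a graph as
claimed. For $s>b$ we have $\gamma_s=\cosh u\ge1$. As $\gamma$ is odd, this
proves (\ref{bottom}).

Extend both $\gamma$ and $g$ by the rules (\ref{extend}). These rules respect
(\ref{weier}). The extensions are continuous across the real axis outside the
slits, where $g$ and $\gamma$ are real. They are continuous across the line
$t=h$, where $g$ and $\gamma$ lie in $e^{ih}\R$. The point $m+\xi$ of an upper
edge is glued to the point $-m+\xi$ of a lower edge. At the latter point the
values of $g$ and $\gamma$ are
$$\overline{g(-m+\xi)}=\frac1{g(m-\xi)}=g(m+\xi),\qquad
\overline{\gamma(-m+\xi)}=-\overline{\gamma(m-\xi)}=\gamma(m+\xi),$$
by (\ref{sym}), (\ref{glue}) and (\ref{match}). The other gluings follow by
symmetry.

Thus $g$ is holomorphic and nonzero away from the zeros of $d\z$, and by
(\ref{corner}) it has a simple zero or a simple pole at each of them. The
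conditions of Section~\ref{background} are satisfied.
\end{proof}

\section{Estimates for the period and the solution of the period problem}
\label{period}

\subsection{Two estimates}

\begin{lemma}\label{upper}
For all $(r,\delta)$ we have $P\le-a+\frac\pi4\,\ell\,(1+e^\ell)$.
\end{lemma}

\begin{proof}
Let $0<\xi<\ell$. By (\ref{glue}),
$2u(m+\xi)=u(m+\xi)-u(m-\xi)$, and so (\ref{F}) gives
$$u(m+\xi)=\xi+\frac1{2\pi}\,\mathrm{p.v.}\!\int_{-\ell}^\infty\psi_0(m-\eta)
\bigl[c(\eta-\xi)-c(\eta+\xi)\bigr]d\eta .$$
The bracket is even in $\eta$ and $\beta$ is odd, so the interval
$|\eta|<\ell$ contributes nothing. For $\eta>\ell$ the bracket lies between $0$
and $(\eta-\xi)^{-1}-(\eta+\xi)^{-1}$, because $0<-c'(y)\le y^{-2}$. Since
$|\psi_0|\le\pi$, we obtain
$$|u(m\pm\xi)|\le\xi+\artanh(\xi/\ell).$$
With $\xi=\ell x$ and $0<x<1$, it follows that
$$\cosh u(m-\xi)\le\frac{\cosh\ell x+x\sinh\ell x}{\sqrt{1-x^2}}
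\le\frac{1+(e^\ell-1)x^2}{\sqrt{1-x^2}} .$$
Integrating, $|\gamma(m)-\gamma(a)|\le\frac\pi4\ell(1+e^\ell)$. Also
$\gamma(a)=-\int_0^a\cosh u\,ds\le-a$.
\end{proof}

\begin{corollary}\label{small}
Suppose that $P=0$. If $\ell<2$, then $m<16$. If $k\ge2$, then $m<\pi$.
\end{corollary}

\begin{proof}
By Lemma~\ref{upper}, $m=\ell+a\le\ell\bigl(1+\frac\pi4(1+e^\ell)\bigr)$. This
gives the first claim. If $k\ge2$ and $m\ge\pi$, then
$\ell<4e^{-\pi/2}<5/6$ by (\ref{ell}). Since $e^{5/6}<2.4$, the same inequality
gives $m<3.1$, a contradiction.
\end{proof}

\begin{lemma}\label{gradient}
There is an absolute constant $C$ such that, on $\Sigma'$,
$$|F'(\z)|\le C/R(\z),\qquad\text{where }
R(\z)=\min\bigl(h,\ \dist(\z,\{\pm a,\pm b\})\bigr).$$
\end{lemma}

\begin{proof}
We have $|\psi|\le\pi$. The function $F$ continues by Schwarz reflection across
the top edge and across the intervals on which $\psi_0$ is constant. It
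continues across $(a,b)$ by $F(z)=2F(m)-F(2m-z)$, and across $(-b,-a)$ by
symmetry. So $F$ extends to the disk of radius $R(\z)$ about $\z$, with
$|\Im F|\le3\pi$. Now apply the gradient estimate for harmonic functions.
\end{proof}

\subsection{A path of solutions}

\begin{proposition}\label{path}
Let $1/2<k_0<1$. There is a continuous path
$\tau\mapsto(r(\tau),\delta(\tau))$, $0\le\tau\le1$, along which $P=0$, such
that $k=\infty$ at $\tau=0$, $k_0\le k<\infty$ for $\tau>0$, and $k=k_0$ at
$\tau=1$.
\end{proposition}

\begin{proof}
\emph{Step 1. The solutions with $k\ge k_0$ have bounded $m$.}
By Corollary~\ref{small} we may assume that $\ell\ge2$. Then $k<1$ by
(\ref{ell}), so $\pi/2<h<\pi$. On the segment from $m$ to $m+ih$ we have
$R\ge\pi/2$. Since $f(m)=0$, Lemma~\ref{gradient} bounds $f$ on this segment by
an absolute constant. Since $\Re\gamma(m)=0$, it follows that
$\Re\gamma(m+ih)$ is also bounded by an absolute constant. But integration
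along the top edge gives
$$|\Re\gamma(m+ih)|=|\cos h|\int_0^m\cosh u(s+ih)\,ds\ge m\,|\cos\pi k_0| .$$
This bounds $m$ in terms of $k_0$.

Fix $D$ larger than this bound. Since $\delta=m/(2k)$, every solution with
$\delta=D$ has $k<k_0$.

\emph{Step 2. For $r$ near $1$, we have $P<0$ for all $\delta\in[0,D]$.}
As $r\to1$, the length $\ell=(1-r)m$ tends to $0$ uniformly, by (\ref{mD}),
while $a/\ell\to\infty$. Apply Lemma~\ref{upper}.

\emph{Step 3. For $r$ near $0$, we have $P>0$ for all $\delta\in[0,D]$.}
Let $r<1/4$ be so small that $a/h=2r\delta/\pi<1$. On the semicircle in
$\Sigma$ with diameter $[0,2a]$ we then have $R\ge a$. Since $F(0)=i\pi$,
Lemma~\ref{gradient} bounds $F$ on this semicircle, and (\ref{mD}) bounds $\z$
there. Hence $|\gamma(2a)|\le C_Da$, where $C_D$ depends only on $D$.

On $[2a,m]$ we have $\Re\gamma_s>0$. On the subinterval $[m-\ell/2,m]$ we have
$0\le\psi_0\le\vt(\ell/2)\le\pi/6$, so $\Re\gamma_s\ge1/2$ there. Thus
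$P\ge\ell/4-C_Da$, which is positive when $r$ is small.

\emph{Step 4.} We have found a rectangle $[r_0,r_1]\times[0,D]$ such that $P$
has opposite signs on the sides $r=r_0$ and $r=r_1$. The zero set of $P$
separates these sides, so one of its components meets both $\delta=0$ and
$\delta=D$. The zero set of a real analytic function in a closed rectangle can
be triangulated \cite{Loj}, so this component contains a path from $\delta=0$
to $\delta=D$. Start the path at the last time that $\delta=0$, and stop it at
the first subsequent time that $k=k_0$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proof}

Two lemmas complete the construction. We state them, deduce the theorem, and
then prove them. In both, $(r,\delta)$ is any point with $P=0$, and
$X:M\to\R^3$ is the immersion of Proposition~\ref{immersion}.

\begin{lemma}\label{embedded}
The map $X$ is a proper embedding.
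\end{lemma}

\begin{lemma}\label{ends}
The surface $X(M)$ is asymptotic to $\Hel$ in the sense of (\ref{graph}).
\end{lemma}

We first record an estimate used for both the theorem and
Lemma~\ref{embedded}. Let $\alpha_y(\z)$ be the angle that $[-y,y]$ subtends at
$\z$. This function is harmonic, with boundary values $\pi$ on $(-y,y)$ and $0$
on the rest of the real axis. The maximum principle gives $|\psi|\le\alpha_b$,
so $|\psi|\le\pi/3$ where $|s|\ge2b$. Put $x=\Re(e^{-it}\gamma)$. By
(\ref{tangent}),
\begin{equation}\label{xs}
x_s=\cosh u\cos\psi,\qquad\text{and}\qquad
x_s\ge\tfrac12\ \text{ for }|s|\ge2b .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $k_0<1$. Let $X_\tau:M_\tau\to\R^3$ be the immersions along
the path of Proposition~\ref{path}. By Lemmas~\ref{embedded} and~\ref{ends},
their images are properly embedded, hence complete, and asymptotic to $\Hel$.
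They contain the vertical axis and the $x_1$-axis. For $\tau>0$ the image is
$\sigma_k$-invariant by (\ref{extend}), and it contains the ruling at height
$\pi k$. Its quotient is a twice-punctured torus. So it is an $\Hel_k$.

For $\tau=0$ the image is a once-punctured torus. Suppose that it contains a
horizontal or vertical line $L$. By Schwarz reflection, the half-turn about $L$
preserves the surface. It therefore preserves the pair of points $(\pm v,0)$
with vertical normal, and fixes their midpoint, the origin. So $L$ passes
through the origin and lies in the tangent plane there, which is the
$x_1x_3$-plane. Hence $L$ is one of the two axes, and the image is an embedded
$\He$.

It remains to check that the surfaces depend continuously on $\tau\in[0,1]$.
The parameters $a,m,\e$ are continuous in $\tau$. By Proposition~\ref{beta},
$X_\tau$ and its derivatives vary continuously on compact subsets of $\Sigma'$,
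and hence in the local coordinate $\z$ on $M_\tau$ away from the zeros of
$d\z$. Near such a zero $p(\tau)$, use the coordinate $(\z-p(\tau))^{1/2}$. The
harmonic maps $X_\tau$ vary continuously on a fixed circle in this coordinate,
and therefore, with all derivatives, inside it. By (\ref{xs}) and
(\ref{extend}), the preimage of a given ball stays in a bounded region of the
$\z$-plane, uniformly in $\tau$. Since each $X_\tau$ is an embedding, the
images vary continuously for smooth convergence with multiplicity one on
compact sets.

For each $k\ge k_0$ choose $\tau_k$ at which the twist parameter equals $k$,
and let $\Hel_k$ be the image of $X_{\tau_k}$. The twist parameter is bounded
on every interval $[\tau,1]$ with $\tau>0$. So $\tau_k\to0$ as $k\to\infty$,
and $\Hel_k$ converges to the $\He$ at $\tau=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{embedded}]
The height of $X$ is $t$, so properness follows from (\ref{xs}) and
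(\ref{extend}). For injectivity it is enough, by (\ref{extend}), to consider
each level $t\in[0,h]$ separately. At level $0$, the list (\ref{bottom}) shows
that the only coincidences on the bottom edge of $\Sigma$ are
$\gamma(a)=\gamma(-b)$ and $\gamma(b)=\gamma(-a)$. These pairs of points are
identified in $M$.

\emph{The high levels.} Let $T=\min(\pi,h/2)$. We claim that
\begin{equation}\label{high}
|\psi|<\pi/2\qquad\text{for }t\ge T .
\end{equation}
We have $-\pi/2\le\psi_0\le\pi$, and $\psi_0\le0$ outside $[-m,m]$. So for
$0<t<h$ the maximum principle gives
$$-\pi/2<\psi<\min\bigl(\pi(1-t/h),\ \alpha_m\bigr).$$
If $k\le2$, then $T=h/2$, and the first upper bound proves (\ref{high}). If
$k\ge2$, then $T=\pi>m$ by Corollary~\ref{small}, and the second upper bound
proves it, since $\alpha_m\le\pi/2$ where $|\z|\ge m$. By (\ref{xs}) and
(\ref{high}), $x$ is strictly increasing in $s$ at every level $t\ge T$. So
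these level curves are embedded.

\emph{The low levels.} By a \emph{descending chord} of length $\lambda\ge0$ at
height $t\in[0,T]$ we mean a pair $s<s'$ with
$$\gamma(s'+it)=\gamma(s+it)-i\lambda .$$
Since $T\le\pi$, such a chord satisfies
\begin{equation}\label{chord}
x(s'+it)-x(s+it)=-\lambda\sin t\le0 .
\end{equation}
Descending chords have three properties.
\begin{enumerate}
\item[(a)] There are none at height $T$, by (\ref{chord}) and the monotonicity
of $x$.
\item[(b)] Those at height $0$ have length $0$. Indeed, by (\ref{bottom}), a
line $x_1=\text{const}$ that meets the bottom curve in more than one point
meets first $-A$, then the segment, then $A$. This is the order of increasing
$x_2$.
\item[(c)] The numbers $s$ and $s'$ are uniformly bounded. This follows from
(\ref{chord}), because $x$ is bounded on $[-2b,2b]\times[0,T]$ and
$x_s\ge1/2$ for $|s|\ge2b$.
\end{enumerate}

Suppose that the level curve at some height $t_0\in(0,T)$ has a double point.
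This is a descending chord of length $0$. Let $\Lambda\ge0$ be the supremum of
the lengths of all descending chords. If $\Lambda>0$, the chords of length
$\Lambda$ form a nonempty compact set, by (c). If $\Lambda=0$, the same is true
of the chords with $t\ge t_0$; here $s'-s$ cannot tend to zero because $X$ is
an immersion. In either case there is a highest chord of length $\Lambda$. By
(a), (b) and the choice of $t_0$, its height $t$ lies in $(0,T)$.

Let $U$ and $U'$ be the images under $X$ of small disjoint disks about $s+it$
and $s'+it$, and let $\mathbf e=(i,0)$. The minimal disks $U$ and
$U'+\Lambda\mathbf e$ share the point $X(s+it)$, so we may apply $(*)$. If they
coincide near this point, there is a higher descending chord of length
$\Lambda$. If they do not, then $U'+\lambda\mathbf e$ meets $U$ for some
$\lambda>\Lambda$, and there is a longer descending chord. Both conclusions
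contradict our choice.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ends}]
By (\ref{extend}) it is enough to work in $\Sigma$. Since
$\int\psi_0=2\pi a$, formula (\ref{F}) shows that $F\to\mp a/k$ as
$s\to\pm\infty$ when $k<\infty$, and that $F\to0$ as $\z\to\infty$ when
$k=\infty$. In both cases (\ref{tangent}) gives
$$e^{-it}\gamma_s=e^{-a/k}\cosh s\,\bigl(1+o(1)\bigr)
\qquad\text{as }\z\to\infty\text{ in }\Sigma .$$
Integrating from the axis $s=0$, where $\gamma=0$, we obtain
$$e^{-it}\gamma=e^{-a/k}\sinh s\,\bigl(1+o(1)\bigr).$$
So outside a compact set, $\rho=\operatorname{sgn}(s)\,|\gamma|$ is a strictly
increasing function of $s$, and $\gamma=\rho e^{i(t+\omega)}$ with
$\omega\to0$. This is (\ref{graph}).

Moreover $f=\operatorname{arsinh}\rho+it+o(1)$. The value of $\log g$ for the
helicoid at $(\rho e^{it},t)$ is $\operatorname{arsinh}\rho+it$, so the
difference of the normals tends to zero.
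\end{proof}

\begin{remark}
When $k=\infty$, the forms $d\z$ and $dg/g=(1+F')\,d\z$ have double poles
without residue at the end, and the end contains a vertical and a horizontal
ray. These are the hypotheses under which Hoffman and McCuan \cite{HM} prove
that an end is asymptotic to a helicoid. So our $\He$ also has a helicoidal end
in their sense, which is the one used in \cite{WHW}.
\end{remark}

\end{document}
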